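\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{settings}[theorem]{Settings}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Down}{\operatorname{Down}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Non-Noetherian rings with the restricted minimum condition}
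\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camillo and Krause asked whether a ring $R$ must be right Noetherian if $R/I$ is Artinian for every nonzero right ideal $I$. We show that the answer is no. Over every field we construct a simple domain of right Krull dimension one which is left Noetherian and left hereditary but not right Noetherian. It can be chosen to have a cyclic uniserial module of any prescribed successor ordinal length, so there is no bound on the number of generators of its right ideals. More generally, every distributive lattice of submodules of an Artinian module occurs between two right ideals of a simple domain of right Krull dimension one. The rings are graded by finitary symmetric groups, and their multiplication is twisted by indeterminates so that primes stay prime in a direct limit.
\end{abstract}

\maketitle

\section{Introduction}
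All rings in this paper are associative with an identity, and $k$ is an arbitrary field. We write $\Lat(M)$ for the lattice of submodules of a module $M$.

A ring $R$ satisfies the \emph{right restricted minimum condition} if $R/I$ is an Artinian module for every nonzero right ideal $I$. For a domain, this says that the right Krull dimension, in the sense of Gabriel and Rentschler, is at most one \cite{GR}. Cohen \cite{Cohen} proved that a commutative ring with this property is Noetherian. By the Hopkins--Levitzki theorem, the conclusion persists whenever each nonzero right ideal contains a nonzero two-sided ideal. In the other direction, hereditary Noetherian domains satisfy the condition on both sides \cite{Webber,Chatters}.

At the 1971 Park City conference, Camillo and Krause \cite{CK} asked whether Cohen's theorem holds for all rings.

\begin{question}\label{q:CK}
Let $R$ be a ring such that $R/I$ is Artinian for every nonzero right ideal $I$. Is $R$ right Noetherian?
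\end{question}

A positive answer would be a one-dimensional version of the theorem that right Artinian rings are right Noetherian. We refer to \cite{Sham,JST,KZ,KV} for partial results and related conditions. To our knowledge the question has remained open.

Several known examples come close. Cyclic Artinian modules of infinite length exist over suitable rings \cite{Fuchs,Hartley}, but a negative answer needs a ring over which \emph{all} proper cyclic modules are Artinian. Cohn and Schofield \cite{CS} constructed a domain which is principal on one side, and B\'ezout but not Noetherian on the other. On the second side, duality gives the descending chain condition for finitely generated submodules of proper cyclic modules. That is weaker than being Artinian. For the descending chain condition up to isomorphism, a non-Noetherian prime example was recently given in \cite{NY}. Finally, Krull dimension one is easy to achieve if zero divisors are allowed.

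\begin{example}
The trivial extension of $\Z_{(p)}$ by the Pr\"ufer group $\Z[1/p]/\Z$ has Krull dimension one and is not Noetherian. It does not satisfy the restricted minimum condition, since it has $\Z_{(p)}$ as a proper quotient.
\end{example}

Our first main result answers Question \ref{q:CK} in the negative. A uniserial Artinian module has \emph{length} $\mu$ if its proper submodules form a chain of order type $\mu$.

\begin{theorem}\label{t:intro}
Let $\lambda$ be an infinite ordinal. There is a $k$-algebra $R$ with the following properties.
\begin{enumerate}
\item (See Theorem \ref{t:main}) $R$ is a simple domain which satisfies the right restricted minimum condition and is not right Noetherian.
\item (See Theorem \ref{t:main}) $R$ has a cyclic uniserial Artinian right module of length $\lambda+1$. If $\lambda=\kappa^+$ for an infinite cardinal $\kappa$, then some maximal right ideal of $R$ cannot be generated by $\kappa$ elements.
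\item (See Corollary \ref{c:hered}) $R$ is left Noetherian, left hereditary and right semihereditary.
\end{enumerate}
\end{theorem}

The construction starts from an arbitrary preordered set, and this gives two further results. The first says that the restricted minimum condition places no restriction on distributive Artinian lattices of submodules. The second says that, in Cohen's theorem, it is not enough for the maximal one-sided ideals to be two-sided.

\begin{theorem}\leavevmode
\begin{enumerate}
\item (See Theorem \ref{t:lattice}) Let $M$ be an Artinian module over any ring, with $\Lat(M)$ distributive. Then $\Lat(M)\cong\Lat(J/I)$ for right ideals $0\ne I\subseteq J$ of some simple $k$-algebra which is a domain of right Krull dimension one.
\item (See Theorem \ref{t:duo}) There is a counterexample to Question \ref{q:CK} in which every maximal left or right ideal is two-sided.
\end{enumerate}
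\end{theorem}

The method comes from Meng \cite[Theorem 4.1]{Meng}. The group algebra of $\Q^d$ is not Noetherian, because its primes keep splitting along the tower of finitely generated subgroups. Meng twists each step of the tower by new indeterminates. Every prime then stays prime from some stage on, and the limit is Noetherian. He also interprets the twist as a class in a second cohomology group, and shows that this class must have infinite order \cite[Theorem 6.5]{Meng}.

We apply this idea to the group of finitary permutations of a set $X$, acting on a principal ideal domain whose primes are indexed by $X$. The twist keeps every prime inert along the finite subgroups of its stabilizer. As a result, a cyclic torsion module breaks into irreducible pieces indexed by $X$, and into nothing smaller. We then pass to a graded subring which arranges these pieces according to a given preorder on $X$. Since every permutation moves only finitely many points, any preorder can be used.

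The other ingredients are classical. For a finite group, the cocycle we use gives the generic crossed product of Rosset and Saltman \cite{Rosset,Saltman}. The coefficient ring is of the kind introduced by Nagata \cite[Appendix]{Nagata}. The subring is defined by an exponent matrix, as in the theory of tiled orders \cite{Jat}. Unions of generic division algebras were also used recently by Shaul \cite{Shaul}, for a different left--right question.

The paper is arranged as follows. Section 2 produces graded division rings from a cohomology class whose restrictions have the largest possible order. Section 3 contains lemmas on the coefficient ring and on preordered sets. In Section 4 we construct the rings, determine their chain conditions, and prove parts (1) and (2) of Theorem \ref{t:intro}. Section 5 proves the remaining results and closes with two questions.

\section{Graded division rings and group cohomology}
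In this section $G$ is a locally finite group. We first recall crossed products.

\begin{definition}
Let a group $H$ act on a field $L$, and let $\alpha:H\times H\to L^*$ be a $2$-cocycle with $\alpha(1,h)=\alpha(h,1)=1$. The \emph{crossed product} $L*H$ is the $H$-graded ring $\bigoplus_{h\in H}Lu_h$ with
\[
u_hf=h(f)u_h\quad(f\in L),\qquad u_gu_h=\alpha(g,h)u_{gh}.
\]
\end{definition}

\begin{proposition}[{\cite[\S29]{Reiner}}]\label{p:brauer}
Suppose that $H$ is finite and acts faithfully on $L$. Then $L*H$ is a central simple algebra of degree $|H|$ over $L^H$. The order of the class of $\alpha$ in $H^2(H,L^*)$ divides the index of $L*H$. In particular, if this order is a multiple of $|H|$, then $L*H$ is a division ring.
\end{proposition}

We also use that $H^1(H,V)=0$ when $H$ is finite and $V$ is a permutation module over $\Z H$. Indeed, by Shapiro's lemma this group is a direct sum of groups $\operatorname{Hom}(H',\Z)$ with $H'$ finite.

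Let $B$ be the free left $\Z G$-module on symbols $[g]$ for $1\ne g\in G$, and put $[1]=0$. Let $\pi:B\to\Z G$ be the linear map with $\pi[g]=g-1$, and let $A=\ker\pi$. Define
\[
m(g,h)=g[h]-[gh]+[g].
\]
Then $m$ is a $2$-cocycle with values in $A$, and $m(1,h)=m(h,1)=0$.

\begin{lemma}\label{l:order}
Let $H$ be a finite subgroup of $G$ and $n$ an integer. If the restriction of $nm$ is zero in $H^2(H,A)$, then $|H|$ divides $n$.
\end{lemma}
\begin{proof}
Suppose that $nm$ is, on $H$, the coboundary of $b:H\to A$. Then $h\mapsto n[h]-b(h)$ is a $1$-cocycle with values in $B$. Since $B$ is free over $\Z H$, there is $\beta\in B$ with $n[h]-b(h)=(h-1)\beta$ for all $h\in H$. Applying $\pi$ gives
\[
(h-1)\bigl(n-\pi(\beta)\bigr)=0\qquad(h\in H).
\]
So the coefficients of $n-\pi(\beta)\in\Z G$ are constant on each coset $Hg$, and their sum is divisible by $|H|$. This sum is $n$, because $\pi(\beta)$ lies in the augmentation ideal.
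\end{proof}

The group $A$ is a subgroup of a free abelian group, so it is free abelian. Thus $k[A]$ is a Laurent polynomial ring. Its variables are the indeterminates by which we twist. Let $\alpha(g,h)\in k[A]^*$ be the monomial corresponding to $m(g,h)$. For a set $Y$, take further indeterminates $z_y$ and put
\[
S_Y=k[A][z_y: y\in Y],\qquad K_Y=\Frac(S_Y).
\]
If a subgroup $G'\subseteq G$ acts on $Y$, then it acts on $K_Y$ through its action on $A$ and by $g(z_y)=z_{gy}$. From now on, all crossed products are formed with the restriction of $\alpha$.

\begin{theorem}\label{t:division}
Let $G'$ be a subgroup of $G$ acting faithfully on a set $Y$. Then $K_Y*G'$ is a division ring.
\end{theorem}
\begin{proof}
This ring is the directed union of the rings $K_Y*H$, where $H$ runs over the finite subgroups of $G'$. Fix such an $H$. It acts faithfully on $K_Y$. The ring $S_Y$ is a unique factorization domain with unit group $k^*\times A$. So there is an exact sequence of $H$-modules
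\[
1\longrightarrow k^*\times A\longrightarrow K_Y^*\longrightarrow V\longrightarrow 0,
\]
where $V$ is the free abelian group on the nonzero principal prime ideals of $S_Y$. Since $V$ is a permutation module, $H^1(H,V)=0$. Therefore $H^2(H,k^*\times A)$, and hence its direct summand $H^2(H,A)$, embeds in $H^2(H,K_Y^*)$. By Lemma \ref{l:order}, the order of $\alpha$ in the last group is a multiple of $|H|$. Now apply Proposition \ref{p:brauer}.
\end{proof}

\section{Lemmas for the construction}
\begin{settings}\label{s:set}
Let $X$ be a nonempty set. Let $G$ be the group of permutations of $X$ that move only finitely many points. It is locally finite and transitive on $X$. We write $G_y$ for the stabilizer of $y$, and put
\[
K=K_X,\qquad D=K*G,\qquad \Delta_y=K_{X\setminus\{y\}}*G_y .
\]
By Theorem \ref{t:division}, $D$ and all the $\Delta_y$ are division rings. Let $v_x$ be the $z_x$-adic valuation of $K$, and let
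\[
C=\{f\in K: v_x(f)\ge0\text{ for all }x\in X\}.
\]
A \emph{monomial} will now mean a finite product of the elements $z_x$.
\end{settings}

We have $v_{gx}(g(f))=v_x(f)$, so $C$ is stable under $G$. The values of $\alpha$ are units of $C$. The residue field of $v_y$ is $K_{X\setminus\{y\}}$, and the residue map $f\mapsto \bar f$ sets $z_y$ equal to $0$.

\begin{lemma}\label{l:C}\leavevmode
\begin{enumerate}
\item Every nonzero element of $C$ is a unit times a monomial, and $K=\Frac(C)$.
\item The residue map of $v_y$ induces an isomorphism $C/z_yC\cong K_{X\setminus\{y\}}$. Hence the ideals $z_yC$ are distinct maximal ideals of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element $f\in K^*$ involves only finitely many indeterminates, so $v_x(f)=0$ for almost all $x$. The element $f\prod_xz_x^{-v_x(f)}$ has all valuations zero, so it is a unit of $C$.

(2) The kernel of the residue map on $C$ is $z_yC$. Let $p,q\in S_{X\setminus\{y\}}$ with $q\neq0$. The polynomial $q+z_y$ is not divisible by any $z_x$. So $p/(q+z_y)$ lies in $C$, and its residue is $p/q$.
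\end{proof}

The next lemma is our form of Meng's condition that primes stay prime in the limit.

\begin{lemma}\label{l:inert}
Let $y\in X$. For $h\in G_y$, let $c_h\in C$ satisfy $v_y(c_h)=0$, and suppose that $T=\bigoplus_{h\in G_y}Cc_hu_h$ is a subring of $D$. Then $z_y$ is central in $T$, and $T/z_yT\cong\Delta_y$ is a division ring.
\end{lemma}
\begin{proof}
The group $G_y$ fixes $z_y$, so $z_y$ is central. The residue map of $v_y$ commutes with $G_y$ and fixes the values of $\alpha$. So $\sum f_hu_h\mapsto\sum\bar f_hu_h$ is a ring homomorphism $T\to\Delta_y$. Since $\bar c_h\ne0$, Lemma \ref{l:C} shows that it is surjective with kernel $z_yT$.
\end{proof}

Let $(Q,\preceq)$ be a preordered set, and let $Q^{\op}$ be $Q$ with the opposite preorder. A subset $Y$ is a \emph{down-set} if $w\preceq y\in Y$ implies $w\in Y$. The down-sets form a lattice $\Down(Q)$. We call $Q$ \emph{well quasi-ordered} if every infinite sequence $q_1,q_2,\ldots$ has $q_i\preceq q_j$ for some $i<j$. Every ordinal is an example. The following facts are standard \cite{Higman}.

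\begin{lemma}\label{l:wqo}\leavevmode
\begin{enumerate}
\item $\Down(Q)$ satisfies the descending chain condition if and only if $Q$ is well quasi-ordered.
\item $\Down(Q)$ satisfies the ascending chain condition if and only if $Q^{\op}$ is well quasi-ordered.
\item A union of two subsets of $Q$ is well quasi-ordered if and only if both subsets are.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $q_i\not\preceq q_j$ for all $i<j$. Then the down-sets $\{q: q_i\not\preceq q\text{ for all }i\le n\}$ decrease strictly with $n$. Conversely, given down-sets $Y_1\supsetneq Y_2\supsetneq\cdots$, choose $q_i\in Y_i\setminus Y_{i+1}$. Then $q_i\not\preceq q_j$ for $i<j$. This proves (1). Part (2) follows by taking complements. Part (3) follows by passing to a subsequence which lies in one of the two subsets.
\end{proof}

\section{Constructions of rings with the restricted minimum condition}
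We keep Settings \ref{s:set} and fix a preorder $\preceq$ on $X$. Two points $x,y$ are \emph{equivalent} if $x\preceq y\preceq x$. Define
\[
d(x,y)=\begin{cases}0&\text{if }y\preceq x,\\1&\text{otherwise.}\end{cases}
\]
Then $d(x,x)=0$ and $d(x,w)\le d(x,y)+d(y,w)$. For $g\in G$ put
\[
c_g=\prod_{y\in X}z_{gy}^{\,d(gy,\,y)},\qquad e_g=c_gu_g\in D .
\]
The product is finite, since $g$ fixes almost every point. We have $e_1=1$ and
\[
e_gf=g(f)e_g\quad(f\in K),\qquad e_ge_h=\gamma(g,h)e_{gh},
\]
where $\gamma(g,h)=\alpha(g,h)\,c_g\,g(c_h)\,c_{gh}^{-1}$. Taking the valuation of each factor gives
\begin{equation}\label{e:val}
v_x(\gamma(g,h))=d(x,y)+d(y,w)-d(x,w)\qquad\text{whenever } gy=x\text{ and }hw=y.
\end{equation}
The right side is nonnegative, so $\gamma(g,h)\in C$. This justifies the following definition.

\begin{definition}
Let $R=R(k,X)$ be the $G$-graded subring
\[
R=\bigoplus_{g\in G}Ce_g=\bigoplus_{g\in G}e_gC
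\]
of $D$. For $x\in X$, let $N_x$ be the right module $R/z_xR$.
\end{definition}

The ring $R$ is a $k$-algebra and a domain. The study of its proper cyclic modules reduces to the modules $N_x$.

\begin{lemma}\label{l:filter}
Every nonzero right ideal $I$ of $R$ contains a monomial. The module $R/I$ has a finite filtration whose factors are quotients of modules $N_x$. The same holds on the left, with the modules $R/Rz_x$.
\end{lemma}
\begin{proof}
Let $0\ne r\in I$. In $D$ we can write $r^{-1}=\sum_ge_gf_g$, a finite sum with $f_g\in K$. Choose a monomial $c=z_{x_1}\cdots z_{x_n}$ such that $f_gc\in C$ for all $g$. Then $r^{-1}c\in R$, so $c\in rR\subseteq I$. The right ideals $I+z_{x_1}\cdots z_{x_i}R$, for $0\le i\le n$, give the filtration. The proof on the left is symmetric.
\end{proof}

For $x\in X$, put $X_x^-=\{y:y\preceq x\}$ and $X_x^+=X\setminus X_x^-$. Let $X_x$ be the set $X$ with the preorder $\le_x$ that agrees with $\preceq$ on each of these two parts and puts all of $X_x^+$ strictly below all of $X_x^-$. We claim that
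\begin{equation}\label{e:order}
w\le_xy\iff d(x,y)+d(y,w)=d(x,w).
\end{equation}
If $y$ and $w$ lie in the same part, the equation says $d(y,w)=0$, that is, $w\preceq y$. If $y\in X_x^-$ and $w\in X_x^+$, it says $d(y,w)=1$, which holds by transitivity. If $y\in X_x^+$ and $w\in X_x^-$, it fails. This proves \eqref{e:order}.

\begin{proposition}\label{p:lattice}
For every $x\in X$ there are lattice isomorphisms
\[
\Lat(R/z_xR)\cong\Down(X_x),\qquad \Lat(R/Rz_x)\cong\Down\bigl((X^{\op})_x\bigr).
\]
\end{proposition}
\begin{proof}
Let $\bar e_g$ be the image of $e_g$ in $N_x$. Then
\[
N_x=\bigoplus_{g\in G}(C/z_xC)\bar e_g=\bigoplus_{y\in X}N_x(y),\qquad\text{where}\quad N_x(y)=\bigoplus_{g:\,gy=x}(C/z_xC)\bar e_g .
\]
Each $N_x(y)$ is nonzero because $G$ is transitive. If $gy=x$, then $e_gz_y=z_xe_g$. So $N_x(y)$ is annihilated on the right by the maximal ideal $z_yC$ of $C$. By the Chinese remainder theorem, every submodule of $N_x$ is the direct sum of its intersections with the $N_x(y)$.

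Fix $y$, and fix $g$ with $gy=x$. Let $R_y=\bigoplus_{h\in G_y}Ce_h$. For $h\in G_y$ we have $v_y(c_h)=d(y,y)=0$. So $R_y/z_yR_y$ is a division ring by Lemma \ref{l:inert}. For these $h$, formula \eqref{e:val} with $w=y$ gives $v_x(\gamma(g,h))=0$. Hence $\bar e_ge_hC=(C/z_xC)\bar e_{gh}$. As $h$ runs over $G_y$, the product $gh$ runs over all elements of $G$ that send $y$ to $x$. Therefore
\[
N_x(y)=\bar e_gR_y .
\]
Thus $N_x(y)$ is a nonzero cyclic module over the division ring $R_y/z_yR_y$, so it is a simple $R_y$-module. It follows that every submodule of $N_x$ has the form
\[
N_x(Y)=\bigoplus_{y\in Y}N_x(y)
\]
for a subset $Y\subseteq X$.

It remains to decide which subsets occur. With $y$ and $g$ as above, the submodule generated by $N_x(y)$ is $\bar e_gR=\sum_{h\in G}\bar e_ge_hC$. Let $w=h^{-1}y$. The element $\bar e_ge_h=\gamma(g,h)\bar e_{gh}$ lies in $N_x(w)$. By \eqref{e:val} and \eqref{e:order}, it is nonzero exactly when $w\le_xy$. Every $w\in X$ arises from some $h$, so
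\begin{equation}\label{e:cyclic}
N_x(y)R=\bar e_gR=\bigoplus_{w\le_xy}N_x(w).
\end{equation}
Hence $N_x(Y)$ is a submodule if and only if $Y$ is a down-set of $X_x$.

On the left we have $R/Rz_x=\bigoplus_g(C/z_{gx}C)\bar e_g$. The piece indexed by $y$ is now the sum over those $g$ with $gx=y$, and it is annihilated by $z_y$. For such a $g$ and any $h$, put $w=hy$. Then $e_h\bar e_g=\gamma(h,g)\bar e_{hg}$ lies in the piece indexed by $w$. By \eqref{e:val}, it is nonzero exactly when $d(w,y)+d(y,x)=d(w,x)$. So the argument above applies with the two arguments of $d$ interchanged. This replaces $X$ by $X^{\op}$.
\end{proof}

\begin{theorem}\label{t:general}
Let $X$ be a nonempty preordered set, and let $R=R(k,X)$.
\begin{enumerate}
\item $R$ is a left and right Ore domain, and it is not a division ring.
\item The following are equivalent: $X$ is well quasi-ordered; $R$ satisfies the right restricted minimum condition; $R$ is left Noetherian.
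\item The following are equivalent: $X^{\op}$ is well quasi-ordered; $R$ satisfies the left restricted minimum condition; $R$ is right Noetherian.
\item If $y\preceq x$ for all $y\in X$, then $\Lat(R/z_xR)\cong\Down(X)$.
\item If every equivalence class of $X$ is infinite, then $R$ is simple.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{l:filter}, any two nonzero right ideals, or left ideals, contain a common monomial. Also $N_x\neq0$, so $z_x$ is not a unit.

(2) and (3). By Lemma \ref{l:filter}, $R$ satisfies the right restricted minimum condition if and only if all the $N_x$ are Artinian. A ring is right Noetherian if and only if all its quotients by nonzero right ideals are Noetherian. So $R$ is right Noetherian if and only if all the $N_x$ are Noetherian.

By Lemma \ref{l:wqo}(3), applied to the two parts $X_x^\pm$, the set $X_x$ is well quasi-ordered if and only if $X$ is. The same holds for their opposites. By Proposition \ref{p:lattice} and Lemma \ref{l:wqo}, $N_x$ is therefore Artinian if and only if $X$ is well quasi-ordered, and Noetherian if and only if $X^{\op}$ is. On the left, $X$ and $X^{\op}$ exchange roles.

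(4) In this case $X_x=X$ as preordered sets.

(5) Let $I$ be a nonzero ideal, and choose a monomial $c\in I$. Let $F$ be the finite set of $x$ with $v_x(c)>0$. Choose distinct points $x'\notin F$, one for each $x\in F$, with $x'$ equivalent to $x$. Let $g$ be the product of the transpositions $(x\ x')$. Then $g^2=1$ and $c_g=1$. So $e_g^2=\alpha(g,g)$, and $e_g$ is a unit of $R$. Hence $g(c)=e_gce_g^{-1}\in I$. The monomials $c$ and $g(c)$ have no common factor, so they generate the unit ideal of $C$ by Lemma \ref{l:C}. Thus $I=R$.
\end{proof}

For a nonempty partially ordered set $P$, we preorder $P\times\N$ by the first coordinate. All its equivalence classes are infinite, and $\Down(P\times\N)\cong\Down(P)$.

\begin{theorem}\label{t:main}
Let $\lambda$ be an infinite ordinal, let $P=\{\mu:\mu\le\lambda\}$, and let $R=R(k,P\times\N)$.
\begin{enumerate}
\item $R$ is a simple left Noetherian domain. It satisfies the right restricted minimum condition, and it is not right Noetherian.
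\item For $x=(\lambda,0)$, the module $R/z_xR$ is uniserial and Artinian of length $\lambda+1$.
\item If $\lambda=\kappa^+$ for an infinite cardinal $\kappa$, then $R$ has a maximal right ideal which cannot be generated by $\kappa$ elements.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $P$ is well quasi-ordered. The sequence $0,1,2,\ldots$ shows that $P^{\op}$ is not. So (1) follows from Theorem \ref{t:general}. The proper down-sets of $P$ are the sets $\{\mu:\mu<\nu\}$ with $\nu\le\lambda$, so (2) follows from Theorem \ref{t:general}(4).

For (3), let $J/z_xR$ be the maximal submodule of $R/z_xR$. It is the union of a strictly increasing chain of submodules indexed by $\kappa^+$. Since $\kappa^+$ is regular, any $\kappa$ of its elements lie in a single member of the chain. So they do not generate $J/z_xR$, and $J$ cannot be generated by $\kappa$ elements.
\end{proof}

\begin{remark}
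If $k$ and $\lambda$ are countable, then so is $R$. The twist is essential in the construction. If $X$ is infinite and $\alpha$ is replaced by $1$, then $D$ and $\Delta_y$ become unions of matrix algebras of unbounded size. The pieces $N_x(y)$ are then neither Artinian nor Noetherian.
\end{remark}

\section{Further properties of the examples}
We begin with the homological part of Theorem \ref{t:intro}.

\begin{lemma}\label{l:proj}
Let $x\ne y$ be comparable points of $X$, and let $g$ be the transposition $(x\ y)$. Then the right ideal $I=z_xR+e_gR$ is projective.
\end{lemma}
\begin{proof}
If $x$ and $y$ are equivalent, then $e_g$ is a unit and $I=R$. Otherwise $c_g$ is $z_x$ or $z_y$. In both cases $e_g^2=\epsilon z_xz_y$, where $\epsilon=\alpha(g,g)$ is a unit of $C$. Put $q=z_y^{-1}e_g\in D$. Then
\[
qz_x=e_g,\qquad qe_g=\epsilon z_x,\qquad e_gq=\epsilon z_y .
\]
The first two equations give $qI\subseteq R$. Choose $f_1,f_2\in C$ with $z_xf_1+\epsilon z_yf_2=1$. Since $qf_2=g(f_2)q$, we also have $qf_2I\subseteq R$. Every $r\in I$ satisfies
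\[
r=z_x(f_1r)+e_g(qf_2r).
\]
So $I$ is projective by the dual basis lemma.
\end{proof}

\begin{theorem}\label{t:weak}
If any two points of $X$ are comparable, then $R(k,X)$ has weak global dimension at most one.
\end{theorem}
\begin{proof}
It is enough to show that $R/I$ has flat dimension at most one for every nonzero right ideal $I$. By Lemma \ref{l:filter}, it is enough to show this for the quotients $N_x/N'$. The case $N'=0$ is clear, since $z_xR\cong R$.

Suppose that $N'\neq0$. The preorder $\le_x$ is total, so $N_x$ is uniserial. By \eqref{e:cyclic}, $N'$ is the union of a chain of submodules $\bar e_gR$, where each $g$ is the identity or a transposition $(x\ y)$. Each module $N_x/\bar e_gR=R/(z_xR+e_gR)$ has projective dimension at most one by Lemma \ref{l:proj}. Their direct limit $N_x/N'$ therefore has flat dimension at most one.
\end{proof}

\begin{corollary}\label{c:hered}
The ring in Theorem \ref{t:main} is left hereditary and right semihereditary.
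\end{corollary}
\begin{proof}
The left global dimension of a left Noetherian ring equals its weak global dimension. So $R$ is left hereditary by Theorem \ref{t:weak}. A left Noetherian left hereditary ring is right semihereditary, by a theorem of Small \cite{Small}.
\end{proof}

\begin{remark}\label{r:sharp}
The corollary cannot be improved in either of two natural ways. A right hereditary right Ore domain is right Noetherian, because its projective right ideals are finitely generated.

Also, a right semihereditary Ore domain $R$ with the \emph{left} restricted minimum condition is right Noetherian. This is the duality argument of \cite{Webber,Chatters}. Let $I_1\subseteq I_2\subseteq\cdots$ be finitely generated right ideals, and let $0\neq r\in I_1$. The duals $I_n^*=\{q:qI_n\subseteq R\}$, taken in the quotient division ring, form a descending chain between $Rr^{-1}$ and $R$. Since $Rr^{-1}/R\cong R/Rr$ is Artinian, this chain stops. The $I_n$ are reflexive, so their chain stops too.
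\end{remark}

Next we allow preorders that are not total.

\begin{theorem}\label{t:lattice}
Let $M$ be an Artinian module over any ring, and suppose that $\Lat(M)$ is distributive. Then there is a simple $k$-algebra $R$, which is a domain of right Krull dimension one, with right ideals $0\neq I\subseteq J$ such that $\Lat(J/I)\cong\Lat(M)$.
\end{theorem}
\begin{proof}
Call a submodule of $M$ \emph{local} if it is nonzero and is not the sum of its proper submodules. A local submodule is cyclic. Let $P_0$ be the set of local submodules, ordered by inclusion.

Every submodule of $M$ is a sum of local submodules. Otherwise a minimal counterexample would be the sum of its proper submodules, each of which is such a sum. Now suppose that a local submodule $L$ lies in a sum $\sum_iM_i$. Being cyclic, it lies in a finite subsum. By distributivity, $L$ is the sum of the corresponding modules $L\cap M_i$, so $L\subseteq M_i$ for some $i$. These two facts show that
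\[
M'\longmapsto\{L\in P_0:L\subseteq M'\}
\]
is an isomorphism $\Lat(M)\cong\Down(P_0)$, with inverse given by taking sums. By Lemma \ref{l:wqo}, $P_0$ is well quasi-ordered.

Let $P$ be $P_0$ with a new greatest element $\infty$. Then $P$ is well quasi-ordered. By Theorem \ref{t:general}, $R=R(k,P\times\N)$ is a simple domain of right Krull dimension one. Put $x=(\infty,0)$ and $I=z_xR$. Let $J/I$ be the submodule of $R/I$ which corresponds to the down-set $P_0$. Then $\Lat(J/I)\cong\Down(P_0)$.
\end{proof}

If the equivalence classes of $X$ are single points, the ring is far from simple.

\begin{theorem}\label{t:duo}
Let $X$ be an infinite ordinal, and let $R=R(k,X)$. Then $R$ satisfies the right restricted minimum condition and is not right Noetherian. Its maximal right ideals and its maximal left ideals are exactly the two-sided ideals
\[
\mathfrak M_x=\bigoplus_{g\in G_x}z_xCe_g\ \oplus\ \bigoplus_{g\notin G_x}Ce_g\qquad(x\in X).
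\]
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{t:general}. In $X_x$, the point $x$ is strictly above every other point. So $N_x$ has a unique maximal submodule, namely $N_x(X\setminus\{x\})$. Its preimage in $R$ is $\mathfrak M_x$. The same computation in $R/Rz_x$ shows that $\mathfrak M_x$ is also a maximal left ideal.

By Lemma \ref{l:filter}, every simple right module is a quotient of some $N_x$, and so is annihilated by $\mathfrak M_x$. Thus every maximal right ideal contains some $\mathfrak M_x$, and hence equals it. The left side is the same.
\end{proof}

We close with two questions that our construction does not answer. By Theorem \ref{t:general}, a ring $R(k,X)$ with the restricted minimum condition on both sides is Noetherian. Remark \ref{r:sharp} gives the same conclusion for semihereditary Ore domains.

\begin{question}
Is every domain of left and right Krull dimension one Noetherian?
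\end{question}

When $X$ is infinite, the group $G$ is not finitely generated, and so $R(k,X)$ is not a finitely generated algebra.

\begin{question}
Does Question \ref{q:CK} have a positive answer for finitely generated algebras over a field?
\end{question}

\end{document}
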